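\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The structure of minimum size linear sets on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\fq$-linear sets of rank $k$ and size $q^{k-1}+1$ in $\PG(1,q^n)$, with no assumption on the weights of their points. For all $q$, $n$ and $k$, we show that two explicit operations generate them from the polynomial examples of Jena and Van de Voorde and from self-dual examples. For $n$ prime and $k\le n$ we prove that only clubs and polynomial examples occur, provided that $q\geq3$ or $k<n$. An elliptic curve gives a counterexample for $q=2$ and $k=n=7$, and we construct further new examples for every $q$ and every even $n\geq6$. The starting point is that the determinants of pairs of vectors in the defining subspace span a space of dimension only $k-1$.
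\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $F=\F_{q^n}$. A $k$-dimensional $\fq$-subspace $U$ of $F^2$ defines the \textbf{linear set} $L_U=\{Fu\colon u\in U\setminus\{0\}\}\subseteq\PG(1,q^n)$ of \textbf{rank} $k$. The \textbf{weight} of a point $P$ is $w(P)=\dim_{\fq}(U\cap P)$. See \cite{Pol} for background and applications.

De Beule and Van de Voorde \cite{DV} proved that $|L_U|\geq q^{k-1}+1$ whenever $k\geq 2$ and some point has weight one. In case of equality we say that $L_U$, or $U$, has \textbf{minimum size}. The simplest examples are the \textbf{clubs}, which have a point of weight $k-1$. Generalizing \cite{LP}, Jena and Van de Voorde \cite{JV} showed that
\begin{equation}\label{eq:JV}
\la 1,\lambda,\dots,\lambda^{t_1-1}\ra_{\fq}\times\la 1,\lambda,\dots,\lambda^{t_2-1}\ra_{\fq},\qquad t_1,t_2\geq1,\quad t_1+t_2=k,
\end{equation}
has minimum size if $[\fq(\lambda):\fq]\geq k-1$, and they asked whether there are other examples.

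Napolitano, Polverino, Santonastaso and Zullo \cite{NPSZ} found more examples by lifting from a subfield. They also obtained two classification results for sets with two points of complementary weights $k-r\geq r$. The first treats $r=2$. The second treats $n$ prime, assuming that there are more than $q^{k-2r}$ points of weight $r$ besides the given point of weight $k-r$. Later papers deal with higher dimensions \cite{AS} and with weight distributions \cite{VZ}. To our knowledge, no classification without hypotheses on the weights was known for $k>5$.

In this paper we drop all such hypotheses. Two subspaces are \textbf{equivalent} if they lie in the same $\mathrm{GL}(2,F)$-orbit. A $k$-dimensional subspace $U$ of $\F_{q^k}^2$ is \textbf{self-dual} if, for some $z\in\F_{q^k}^*$, the form $\Tr_{q^k/q}(z\det(u,v))$ vanishes on $U\times U$. Up to equivalence, these are the graphs of the self-adjoint linear maps of $\F_{q^k}$.

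\begin{theorem}\label{th:structure}
An $\fq$-subspace $U$ of $F^2$ of dimension $k\geq2$ has minimum size if and only if it is equivalent to one of the following:
\begin{itemize}
\item[(I)] a subspace \eqref{eq:JV} with $[\fq(\lambda):\fq]\geq k-1$;
\item[(II)] $(\overline S\times\{0\})\oplus U'$, where $\fq\subseteq K\subset F$ is a field, $U'\subseteq K^2$ has minimum size, $\la(1,0)\ra\in L_{U'}$, and $\overline S\neq\{0\}$ is a $K$-subspace of $F$ with $\overline S\cap K=\{0\}$;
\item[(III)] an $\fq$-subspace of codimension $t-1$ in an $\F_{q^t}$-subspace $W$ of $F^2$ that has minimum size over $\F_{q^t}$, where $1<t\mid n$;
\item[(IV)] a self-dual subspace of $\F_{q^k}^2$ of minimum size, where $k\mid n$.
\end{itemize}
\end{theorem}

Type (II) is the lifting of \cite[Theorem 4.1]{NPSZ}; for $K=\fq$ it produces the clubs. In (II) and (III) the ranks of $U'$ and $W$ are smaller than $k$, so the description is recursive, much like Kemperman's description of small sumsets \cite{Kem}. In prime degree we also determine type (IV).

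\begin{theorem}\label{th:prime}
Let $n$ be prime and $2\le k\le n$, and assume that $q\geq3$ or $k<n$. A subspace of $F^2$ of dimension $k$ has minimum size if and only if it defines a club or is equivalent to one of type (I).
\end{theorem}

Induction on the rank then gives an explicit classification for many composite $n$.

\begin{corollary}
If $q\geq3$ and no composite divisor of $n$ is at most $k$, then every minimum size subspace of dimension $k$ arises from type (I) by repeated use of (II) and (III).
\end{corollary}

Type (IV) cannot be omitted in general. In Section \ref{sec:constr} we show that the conclusion of Theorem \ref{th:prime} fails for $q=2$, $k=n=7$, and we give new self-dual examples for every $q$ and every even $n\geq 6$. We do not list the subspaces of type (IV) when $k$ is composite or $q=2$; this is the only part of the classification that is left open.

Our method is to count forced zeros of Moore-type determinants. It may be seen as a determinantal form of the R\'edei polynomial argument of \cite{DV}. Related polynomials are used by Pepe \cite{Pepe} and Sziklai \cite{Szi}. We do not need the linear Vosper theorem \cite{BSZ} on which \cite{NPSZ} relies, but we use the following two results. For $\fq$-subspaces $S,T$ of $F$, let $ST$ be the $\fq$-span of all products. For $S\ne\{0\}$, let $\St(S)$ be the field $\{x\in F\colon xS\subseteq S\}$.

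\begin{theorem}[\cite{HLX}]\label{th:kneser}
If $S,T\neq\{0\}$, then $\dim ST\geq\dim S+\dim T-\dim\St(ST)$.
\end{theorem}

\begin{theorem}[\cite{Rado}]\label{th:rado}
Let $A,A_1,\dots,A_m$ be subspaces of a finite-dimensional vector space. If no vectors $c_i\in A_i$, $1\le i\le m$, are linearly independent modulo $A$, then $\dim(A+\sum_{i\in I}A_i)<\dim A+|I|$ for some $I\subseteq\{1,\dots,m\}$.
\end{theorem}

\section{Preliminaries}

Unless stated otherwise, subspaces and dimensions are over $\fq$, and subfields of $F$ contain $\fq$. We write $KX$ for the span of $X$ over a subfield $K$, and $[i,j]=\{i,\dots,j\}$ in sets of indices.

\subsection{Linear sets}

Put $\theta_j=(q^j-1)/(q-1)$ for $j\geq0$ and $\theta_j=0$ for $j<0$. For $i,j\geq1$ we have $\theta_{i+j-1}\le\theta_i\theta_j$ and $q^j\theta_i\le\theta_{i+j}$. Counting vectors gives $\sum_P\theta_{w(P)}=\theta_k$, and so $|L_U|=\theta_k-q\sum_P\theta_{w(P)-1}$. If no point has weight one, then $|L_U|\le\theta_k/(q+1)<q^{k-1}$. Hence $U$ has minimum size if and only if $|L_U|=q^{k-1}+1$, that is, if and only if
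\begin{equation}\label{eq:min}
\sum_P\theta_{w(P)-1}=\theta_{k-2}.
\end{equation}

The weight of a nonzero vector $u$ is that of $Fu$. Let
\[H(U)=\la\det(u,v)\colon u,v\in U\ra_{\fq}.\]
The map $\det(u,\cdot)\colon U\to H(U)$ has kernel $U\cap Fu$.

\begin{lemma}\label{lem:stab}
If $u\in X\subseteq F^2$ and $\det(u,X)=H(X)\neq\{0\}$, then $X\cap Fu\subseteq\St(H(X))u$.
\end{lemma}
\begin{proof}
If $xu\in X$, then $xH(X)=\det(xu,X)\subseteq H(X)$.
\end{proof}

\subsection{Moore determinants}

For $i\in\mathbb Z$ let $\tau_i(x)=x^{q^i}$. If $X\subseteq F$ has dimension $d$, then any $d$ consecutive $\tau_i$ form an $F$-basis of $\Hom_{\fq}(X,F)$, by Moore's determinant. Let $X_F\subseteq F^{\mathbb Z/n}$ be the $F$-span of the sequences $(x^{q^i})_i$, $x\in X$; it is a copy of $X\otimes F$. We use the following standard facts.
\begin{itemize}
\item A nonzero element of $X_F$ does not vanish at $d$ consecutive indices.
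\item The space $X_F$ is invariant under $(z_i)\mapsto(z_{i-1}^q)$.
\item We have $(X\cap X')_F=X_F\cap X'_F$, and $X_FX'_F\subseteq(XX')_F$ for the coordinatewise product.
\item If $X^\perp$ is the dual of $X$ for the trace form, then $(X^\perp)_F=(X_F)^\perp$.
\end{itemize}

Let $U\subseteq F^2$ have dimension $k$. In the $k$-dimensional $F$-space $\Hom_{\fq}(U,F)$ and its exterior algebra, put
\[a_i(x,y)=x^{q^i},\quad b_i(x,y)=y^{q^i},\quad C_i=\la a_i,b_i\ra_F,\quad\omega_i=a_i\wedge b_i,\quad C_T=\sum_{i\in T}C_i.\]
Both $C_i$ and $\omega_i$ are unchanged by coordinate changes in $\mathrm{SL}(2,F)$. Raising to the $q$-th power shifts all indices by one and preserves linear dependence.

Given $u\in U$ of weight $w$, we can make such a change so that $u=(1,0)$. We call these \textbf{coordinates at $u$}. Then $U\cap Fu=S\times\{0\}$ with $1\in S$, and the second coordinates of $U$ form the space $B=\det(u,U)$, of dimension $k-w$. We view $b_i$ as a function on $B$, and write $\bar a_i$ for the restriction of $a_i$ to $S$. Let $r_S(T)$ and $r_B(T)$ be the ranks of $(\bar a_i)_{i\in T}$ and $(b_i)_{i\in T}$. Restriction to $U\cap Fu$ shows that
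\begin{equation}\label{eq:rank}
\dim_F C_T\geq r_S(T)+r_B(T).
\end{equation}
If equality holds, then every element of $C_T$ vanishing on $U\cap Fu$ lies in $\la b_i\colon i\in T\ra_F$.

For $v\in F^2$ let $\ell_i(v)=\det(v,\cdot)^{q^i}\in C_i$. For a finite set $J$ of integers let $\omega_J=\bigwedge_{i\in J}\omega_i$. Then
\[\Phi_{J,m}=\omega_J\wedge\ell_0(v)\wedge\dots\wedge\ell_{m-1}(v)\]
is a vector-valued binary form of degree $\theta_m$ in the coordinates of $v$.

\begin{lemma}\label{lem:zeros}
Let $j=|J|$.
\begin{itemize}
\item[(a)] The form $\Phi_{J,m}$ vanishes at $P\in L_U$ to order at least $\theta_{w(P)+m+j-k}$.
\item[(b)] Suppose that $\sum_{P\in L_U}\theta_{w(P)+m+j-k}>\theta_m$. Then $\omega_J\wedge c_0\wedge\dots\wedge c_{m-1}=0$ for all $c_i\in C_i$. If moreover $J\cap[0,m-1]=\emptyset$, there is a set $T$ with $J\subseteq T\subseteq J\cup[0,m-1]$ and $\dim_FC_T<|T|+j$.
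\end{itemize}
\end{lemma}
\begin{proof}
Take $P=F(1,0)$ and $v=(1,Y)$, so that $\ell_i=b_i-Y^{q^i}a_i$. For $I\subseteq[0,m-1]$, the coefficient of $Y^{\sum_{i\in I}q^i}$ is
\begin{equation}\label{eq:coeff}
\pm\,\omega_J\wedge\bigwedge_{i\in I}a_i\wedge\bigwedge_{i\in[0,m-1]\setminus I}b_i .
\end{equation}
It contains $j+m-|I|$ factors $b_i$, and the $b_i$ span a space of dimension $k-w(P)$. So it is zero if $|I|<w(P)+m+j-k$, which proves (a). In (b) the form has more zeros than its degree, so all the elements \eqref{eq:coeff} vanish. The claims follow from multilinearity and Theorem \ref{th:rado}.
\end{proof}

\section{Critical pairs}

A pair $(S,B)$ is \textbf{critical} if $\dim SB=\dim S+\dim B-1$. We show that every point of a minimum size linear set yields a critical pair, and that all these pairs have the same product.

\begin{theorem}\label{th:det}
Let $U$ have minimum size and dimension $k$, and let $H=H(U)$. Then $\dim H=k-1$. In coordinates at any $u\in U$, of weight $w$ say, we have $SB=H$; in particular $\det(u,U)=H$ if $w=1$. Moreover, a nonzero $s\in S_F$ vanishing on $[0,w-2]$ satisfies $s_{k-2}\neq0$.
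\end{theorem}
\begin{proof}
For each $i$, the form $\Phi_{\{i\},k-2}$ is scalar valued, has degree $\theta_{k-2}$, and vanishes at each $P\in L_U$ to order at least $\theta_{w(P)-1}$. By \eqref{eq:min} it equals $\eta_iG$, where $\eta_i\in F$ and $G$ is a fixed form with exactly these zeros.

In coordinates at $u$, compare the coefficients of $Y^{\theta_{w-1}}$. The determinant \eqref{eq:coeff} with $I=[0,w-2]$ is block triangular. Hence $\eta=(\eta_i)$ is a nonzero multiple of $(s_iz_i)$, where
\[s_i=\det\nolimits_S(\tau_i,\tau_0,\dots,\tau_{w-2}),\qquad z_i=\det\nolimits_B(\tau_i,\tau_{w-1},\dots,\tau_{k-3}),\]
the determinants being computed on fixed bases. Here $s\in S_F$ and $z\in B_F$ are nonzero. So $\eta\in(SB)_F$, and $\eta$ vanishes on $[0,k-3]$. Taking $w=1$, where $s$ is constant, we see that $\eta\neq0$. Therefore
\begin{equation}\label{eq:eta}
\eta\in X_F\ \Longrightarrow\ \dim X\geq k-1.
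\end{equation}

If $u,u'$ have weight one, then $\det(u,U)$ and $\det(u',U)$ have dimension $k-1$, and \eqref{eq:eta} applies to their intersection. So $H_0=\det(u,U)$ is the same for all $u$ of weight one. By \eqref{eq:min}, at most $(q+1)\theta_{k-2}$ of the $\theta_k$ one-dimensional subspaces of $U$ lie in points of weight at least two. More than $\theta_{k-2}$ remain, so the vectors of weight one span a subspace of codimension at most one in $U$. Since $\det$ is alternating, $H=H_0$.

For arbitrary $u$ we have $SB\subseteq H$, and \eqref{eq:eta} gives equality. Finally, $\eta\in H_F$ cannot vanish on $[0,k-2]$, so $s_{k-2}\neq0$. As $s$ is the only element of $S_F$ vanishing on $[0,w-2]$, up to scalars, the proof is complete.
\end{proof}

\section{Classification of linear sets of minimum size}

We begin with a lemma on linear sets that have no point of weight one.

\begin{lemma}\label{lem:noone}
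Suppose that $|L_X|\geq2$ and that no point has weight one in $X$. Let $u\in X$ have the least weight. Then there is a subfield $K\neq\fq$ such that $B=\det(u,X)$ is a nonzero $K$-subspace and $\dim_KKX=\dim_KB+1$.
\end{lemma}
\begin{proof}
Let $k=\dim X$, let $w$ be the weight of $u$, and put $m=k-w=\dim B\geq1$. We have $\sum_P\theta_{w(P)-w+1}\geq\theta_k/\theta_w\geq q^m>\theta_m$. Lemma \ref{lem:zeros} with $J=\{m\}$ gives $T\subseteq[0,m]$ with $\dim_FC_T\le|T|$ and $m\in T$.

In coordinates at $u$ we have $r_S(T)\geq1$ and $r_B(T)\geq|T|-1$. So both are equalities, and so is \eqref{eq:rank}. The $b_i$ with $i\in T$ are thus dependent, which forces $0\in T$. Let $K=\{x\in F\colon x^{q^i}=x\text{ for all }i\in T\}$. Since $r_S(T)=1$ and $1\in S$, we have $S\subseteq K$, so $K\ne\fq$.

The dependence is a nonzero $K$-linear polynomial of degree at most $q^m=|B|$ that vanishes on $B$. Hence $B$ is its set of roots, and is a $K$-subspace. By equality in \eqref{eq:rank}, for each $i\in T$ an equation $x^{q^i}-x=\sum_{j\in T}d_{ij}y^{q^j}$ holds on $X$. These equations are $K$-linear, so they hold on $KX$. Setting $y=0$ gives $KX\cap Fu=Ku$, and the claim follows.
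\end{proof}

\begin{remark}\upshape
Here $X$ has codimension $[K:\fq]-w<[K:\fq]$ in $KX$, so $L_X=L_{KX}$. On the projective line this removes the hypothesis $q\geq n$ from a theorem of Csajb\'ok, Marino and Pepe \cite[Theorem 2]{CMP}; see also \cite{DDPZ}.
\end{remark}

\subsection{Finding a subfield}

In this subsection $U$ has minimum size and dimension $k$, the space $H=H(U)$ satisfies $\St(H)=\fq$, and $u_1\in U$ has weight one.

\begin{definition}
For a subfield $K\neq\fq$, we call $U$ \textbf{$K$-reducible} if $H$ contains a nonzero $K$-subspace $H_1$ with $\dim_KKU\le\dim_KH_1+2$. We call $U$ \textbf{reducible} if this holds for some $K$.
\end{definition}

\begin{lemma}\label{lem:large}
If the least weight $w>1$ occurring in $U$ satisfies $3\le w\le k-2$, then $U$ is reducible.
\end{lemma}
\begin{proof}
Take coordinates at a vector $u$ of weight $w$, and put $m=k-w-1\geq1$, so that $\dim B=m+1$. By \eqref{eq:min}, $\sum_P\theta_{w(P)-w+1}\geq\theta_{k-2}/\theta_{w-1}\geq q^m>\theta_m$. So Lemma \ref{lem:zeros}(b) applies to this $m$ and to every $J$ of size two.

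\emph{The field.} Take $J=\{m,m+1\}$, and also $J=\{-2,-1\}$ followed by a shift. We obtain $T,T'\subseteq[0,m+1]$ with $m,m+1\in T$ and $0,1\in T'$, such that $\dim_FC_T\le|T|+1$ and $\dim_FC_{T'}\le|T'|+1$. We have $r_S(T)\geq2$ and $r_B(T)\geq|T|-1$. So both are equalities, and so is \eqref{eq:rank}. The same holds for $T'$. Every dependence among $b_0,\dots,b_{m+1}$ involves $b_0$ and $b_{m+1}$, so $0,m+1\in T\cap T'$.

Put $\Lambda_i=\la\bar a_i,\bar a_{i+1}\ra_F$. The $\bar a_i$ with $i\in T$ span $\Lambda_m$, and those with $i\in T'$ span $\Lambda_0$. If $\bar a_0$ and $\bar a_{m+1}$ were proportional, they would be equal, since $1\in S$. The sequence $s$ of Theorem \ref{th:det} would then satisfy $s_{k-2}=s_{w-2}=0$, which is false. Hence $\Lambda_0=\Lambda_m$, and by shifting $\Lambda_1=\Lambda_{m+1}$. As $w\geq3$, we have $\Lambda_{i-1}\cap\Lambda_i=\la\bar a_i\ra_F$ for all $i$. It follows that $\bar a_1=\bar a_{m+1}$. So the field $K=\fq(S)$ has degree $t>1$ dividing $m$, and $\bar a_i\in\la\bar a_0\ra_F$ if and only if $t\mid i$.

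\emph{The space $B$.} Let $\xi_i$ be the class of $b_i$ in the two-dimensional quotient of $\Hom_{\fq}(B,F)$ by $\la b_1,\dots,b_{m-1}\ra_F$. Then $\xi_{-1}$ and $\xi_{m+1}$ are nonzero. The relation
\[\omega_i\wedge\omega_j\wedge a_0\wedge b_1\wedge\dots\wedge b_{m-1}=0\]
shows that $\xi_i,\xi_j$ are dependent whenever $\bar a_0,\bar a_i,\bar a_j$ are independent. This applies to $(i,j)=(-1,m+1)$. If $t\nmid i$, then $\bar a_i$ lies outside $\Lambda_{-1}$ or $\Lambda_0$, so it also applies to $(i,-1)$ or $(i,m+1)$. Thus all the $\xi_i$ with $t\nmid i$ are multiples of $\xi_{-1}$.

Consequently some nonzero $z\in B_F$ vanishes on $[1,m-1]$ and at all $i$ with $t\nmid i$. For $c\in K^*$ we have $cz=(c^{q^i}z_i)\in(cB)_F$. So $z\in(B_1)_F$, where $B_1$ is the $K$-subspace $\bigcap_{c\in K^*}cB$. The zeros of $z$ force $\dim B_1\geq m$, and $t\nmid m+1$. Therefore $B=B_1\oplus\fq e$ and $KB=B_1\oplus Ke$ for some $e$.

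\emph{The space $KU$.} The function $g=a_0-a_m$ vanishes on $U\cap Fu$, and lies in both $C_T$ and $C_{T'-1}$. By equality in \eqref{eq:rank}, it is a combination of the $b_i$ with $i\in T$, and also of those with $i\in T'-1$. We have $\bar a_i\in\Lambda_0$ for $i\in T$ and $\bar a_i\in\Lambda_{-1}$ for $i\in T'-1$. So $0$ is the only residue modulo $t$ common to the two sets. Now $\Hom_{\fq}(B_1,F)$ is the direct sum, over $i$ modulo $t$, of the spaces of maps that are $\tau_i$-semilinear over $K$. Hence $g$ is $K$-linear on $B_1$, and it extends from $B$ to a $K$-linear map $\tilde g$ on $KB$.

The equation $x-x^{q^m}=\tilde g(y)$ holds on $U$, hence on $KU$. So $KU\cap Fu=S'u$ with $S'\subseteq\F_{q^m}$. On the other hand, $H=SB$ gives $H(KU)=KB=\det(u,KU)$. By Lemma \ref{lem:stab}, $S'\subseteq\St(KB)$, a field of degree dividing $\dim KB=m+t$. Thus $S'=K$ and $\dim_KKU=\dim_KB_1+2$. As $\{0\}\neq B_1\subseteq H$, we are done.
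\end{proof}

The next proof uses a special case of Kronecker's normal form for pencils. For subspaces of $F$, compare \cite[Lemma 3.1]{NPSZ}.

\begin{lemma}\label{lem:chains}
If $\dim(U+\lambda U)\le k+2$ for some $\lambda\in F\setminus\fq$, then $U$ is reducible or equivalent to type (I).
\end{lemma}
\begin{proof}
Let $K=\fq(\lambda)$, and call $\la v,\lambda v,\dots,\lambda^{d-1}v\ra_{\fq}$ a \emph{chain}. We claim that every subspace $X$ of $F^2$ is the direct sum of a $K$-subspace $X_1$ and of $c=\dim(X+\lambda X)-\dim X$ chains. This is clear if $c=0$. Otherwise $X'=X\cap\lambda^{-1}X$ has codimension $c$ in $X$, and by induction it has such a decomposition with $c'$ chains. Then $X'+\lambda X'\subseteq X$ has dimension $\dim X'+c'$, so it is obtained by lengthening each chain by one. Adding $c-c'$ chains of length one proves the claim.

Take $X=U$, so that $c\le2$. If $X_1=\{0\}$, there are two chains with $F$-independent generators, because $U$ spans $F^2$. So $U$ is equivalent to \eqref{eq:JV}, and $\dim H=k-1$ gives $[K:\fq]\geq k-1$. If $X_1\neq\{0\}$, then $X_1\cap Fu_1=\{0\}$. So $H_1=\det(u_1,X_1)$ is a $K$-subspace of $H$ isomorphic to $X_1$, and $U$ is $K$-reducible.
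\end{proof}

\begin{lemma}\label{lem:two}
If some point has weight two, then $U$ is reducible or equivalent to type (I) or (IV).
\end{lemma}
\begin{proof}
At this point $S=\la1,\lambda\ra_{\fq}$ and $H=B+\lambda B$, with $\dim B=k-2$. Since $\lambda H\neq H$, the space $H'=H+\lambda H$ has dimension $k$. Let $K=\St(H')$.

Suppose that $K=\fq$. Put $U^+=U+\lambda U$ and $U^+\cap Fu_1=S^+u_1$. Then $1,\lambda\in S^+$ and $S^+H=\det(S^+u_1,U)\subseteq H'$, so $S^+H=H'$. Theorem \ref{th:kneser} gives $\dim S^+\le2$. As $\det(u_1,U^+)=H'$, we get $\dim U^+\le k+2$, and Lemma \ref{lem:chains} applies.

Suppose that $K\neq\fq$. Then $H(KU)=KH=H'=\det(u_1,KU)$, so $\dim_KKU=\dim_KH'+1$ by Lemma \ref{lem:stab}. The $\fq$-hyperplane $H$ of $H'$ contains a $K$-hyperplane $H_1$ of $H'$. If $H_1\neq\{0\}$, then $U$ is $K$-reducible. Otherwise $[K:\fq]=k$ and we may assume that $KU=K^2$. Then $H$ is a hyperplane of $K$, so $U$ is self-dual.
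\end{proof}

\subsection{The general case}

\begin{proposition}\label{prop:lift}
A reducible subspace $U$ is equivalent to one of type (II).
\end{proposition}
\begin{proof}
Choose $K$ maximal such that $U$ is $K$-reducible. Put $Q=|K|=q^t$, $W=KU$ and $r=\dim_KW$. The space $KH=\det(u_1,W)$ has $K$-dimension at most $r-1$, and $H_1\subsetneq H\subsetneq KH$ because $\St(H)=\fq$. Hence $\dim_KH_1=r-2\geq1$ and $\dim_KKH=r-1$. Moreover, $k'=k-t(r-2)=\dim(H/H_1)+1$ satisfies $2\le k'\le t$.

\emph{Reduction to $K^2$.} Let $R$ be the radical of the nonzero alternating $K$-form $W\times W\to KH/H_1$ induced by $\det$. Then $H(U+R)=H$, so $\dim(U+R)=k$ by Lemma \ref{lem:stab}. Thus $R\subseteq U$. Compose the form with a nonzero $\fq$-functional vanishing on $H/H_1$. The result is nondegenerate on $W/R$, and $U'=U/R$ is totally isotropic of codimension $2t-k'$. So $\dim W/R\le2(2t-k')<4t$. As $\dim_KW/R$ is even, $W/R\cong K^2$. Now $\dim U'=k'$, and the image of $u_1$ has weight one in $U'$, since it pairs with $U'$ onto $H/H_1$.

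\emph{Counting points.} For $P\in L_W$, the image of $W\cap P$ in $W/R$ is isotropic. So it is either zero or a point $\pi(P)$ of $\PG(1,K)$. If $P\notin L_R$, then $\dim_K(W\cap P)=1$, and $P\in L_U$ if and only if $\pi(P)\in L_{U'}$. For $p\in\PG(1,K)$, let $W_p\subseteq W$ be the preimage of $p$. Put $N=|L_R|$ and
\[h_p=\sum_{P\in L_R,\ \pi(P)=p}|R\cap P|.\]
There are $Q^{r-2}$ one-dimensional $K$-subspaces of $W_p$ not contained in $R$, and $h_p$ of them lie in points of $L_R$. Hence
\[|L_{W_p}|=N+Q^{r-2}-h_p,\qquad|L_U|=N+\sum_{p\in L_{U'}}(Q^{r-2}-h_p).\]
We also have
\[\sum_{p\in L_{U'}}h_p\le\sum_{P\in L_R}|R\cap P|=Q^{r-2}-1+N,\qquad |L_{U'}|\geq q^{k'-1}+1,\]
the latter by \cite{DV}. Together these give $|L_U|\geq q^{k-1}+1$, so both are equalities. In particular $U'$ has minimum size, $|L_{U'}|\le Q$, and $\sum_{p\in L_{U'}}h_p\geq QN$. So $h_p\geq N$ for some $p\in L_{U'}$, and then $|L_{W_p}|\le Q^{r-2}$. Since $\dim_KW_p=r-1\geq2$, the bound of \cite{DV} shows that $W_p$ has no point of weight one over $K$.

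\emph{Conclusion.} Suppose that $|L_{W_p}|\geq2$. Lemma \ref{lem:noone}, over the ground field $K$, gives a field $K'\supsetneq K$ and a nonzero $K'$-subspace $B\subseteq H(W_p)\subseteq H_1$ with $\dim_{K'}K'W_p=\dim_{K'}B+1$. As $W_p$ is a $K$-hyperplane of $W$, the subspace $U$ is $K'$-reducible. This contradicts the choice of $K$.

So $W_p$ lies in a single point. Choose coordinates with $(1,0)\in W_p\setminus R$ and $(0,1)\in W\setminus W_p$. Then $R=\overline S\times\{0\}$, $W=R\oplus K^2$ and $U=R\oplus(U\cap K^2)$, which is of type (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Type (I) has minimum size by \cite[Theorem 2.7]{JV}. In type (II), the points other than $F(1,0)$ are the $F(s+c,1)$ with $s\in\overline S$ and $K(c,1)\in L_{U'}$. So $|L_U|-1=|\overline S|(|L_{U'}|-1)=q^{k-1}$. In type (III), every one-dimensional $\F_{q^t}$-subspace of $W$ meets $U$ nontrivially. So $L_U=L_W$, which has $q^{\dim W-t}+1=q^{k-1}+1$ points.

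Conversely, let $U$ have minimum size, and let $K=\St(H(U))$ have degree $t$. Suppose that $t>1$. By Theorem \ref{th:det} and Lemma \ref{lem:stab}, $W=KU$ has dimension $k-1+t$. As above $L_W=L_U$, so $U$ is of type (III).

Suppose that $t=1$. If $k=2$, then $U$ is of type (I). If $k\geq3$, then by \eqref{eq:min} there is a least weight $w>1$. If $w=k-1$, then $U$ is equivalent to $S\times\fq$ with $1\in S$, which is of type (II) over the field $\fq$. Otherwise apply Lemma \ref{lem:large} or Lemma \ref{lem:two}, and then Proposition \ref{prop:lift}.
\end{proof}

\subsection{The $n$ prime case}

Self-dual subspaces satisfy an additional counting identity, in the spirit of the theory of symmetric bilinear forms in \cite{Sch}. Put $\varepsilon(w)=\sum_{0\le2i\le w-3}q^{2i}$. Note that $\varepsilon(w)\le\theta_{w-2}$.

\begin{lemma}\label{lem:parity}
If $n$ is odd and $U\subseteq F^2$ is self-dual of dimension $n$, then
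\[|L_U|=1+q^2\Big(\varepsilon(n)-\sum_P\varepsilon(w(P))\Big).\]
In particular, for $n\geq3$, $U$ has minimum size if and only if $\sum_P\varepsilon(w(P))=\varepsilon(n-2)$.
\end{lemma}
\begin{proof}
We may assume that $U$ is the graph of a self-adjoint map $f$. The weight $w_c$ of $F(1,c)$ is the corank of the symmetric form $\varphi_c(x,x')=\Tr_{q^n/q}((f(x)-cx)x')$. Extend $\varphi_c$ bilinearly to $F\otimes\F_{q^2}$, which is the field $\F_{q^{2n}}$ since $n$ is odd. With $\bar z=z^{q^n}$, the map $z\mapsto\varphi_c(z,\bar z)$ is a Hermitian form of corank $w_c$.

Let $\psi$ be a nontrivial additive character of $\fq$. We have $\sum_{x\in\F_{q^2}}\psi(dx^{q+1})=-q$ for $d\in\fq^*$, so diagonalization gives
\[\sum_z\psi(\varphi_c(z,\bar z))=-q^n(-q)^{w_c}.\]
Sum over $c\in F$. On the left only the terms with $z\bar z=0$, that is $z=0$, survive, and they contribute $q^n$. Including the point $F(0,1)$, we obtain $\sum_P(-q)^{w(P)}=0$, the sum being over the whole line.

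We also have $\sum_Pq^{w(P)}=2q^n$. So the sum of $q^{w(P)}$ over the points of odd weight is $q^n$, and over the points of positive even weight it is $|L_U|-1$. Since $(q^2-1)\varepsilon(w)=q^{2\lfloor(w-1)/2\rfloor}-1$ for $w\geq1$, we get
\[(q^2-1)\sum_P\varepsilon(w(P))=q^{n-1}+q^{-2}(|L_U|-1)-|L_U|.\]
This rearranges to the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prime}]
Clubs and type (I) have minimum size. Conversely, for $n$ prime, type (II) consists of clubs and type (III) has rank $n+1$. So we may assume that $q\geq3$, that $k=n$, and that $U$ is the graph of a self-adjoint map, has minimum size and does not define a club. Then $n\geq5$ and $\St(H(U))=\fq$, and $U$ is not reducible. By Lemma \ref{lem:large} some point has weight two.

Consider the multilinear polynomials in $y_0,\dots,y_{n-5}$
\[\alpha=\omega_{-1}\wedge\omega_{-2}\wedge\bigwedge_{i=0}^{n-5}(b_i-y_ia_i),\qquad\beta=\pm\,\omega_{-1}\wedge\omega_{-3}\wedge\bigwedge_{i=0}^{n-5}(b_i-y_ia_i).\]
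Let $P=F(1,c)$ have weight $w\geq2$. The coordinate change $(x,y)\mapsto(x,y-cx)$ moves $P$ to $F(1,0)$ and replaces $y_i$ by $y_i-c^{q^i}$. We call this \emph{centring} at $P$. After centring, all monomials of $\alpha$ and $\beta$ have degree at least $w-2$, as in Lemma \ref{lem:zeros}.

Define $S$ and $B$ as before; self-duality gives $B=S^\perp$. Write $\la\!\la i_1,\dots,i_w\ra\!\ra$ for $\det_S(\tau_{i_1},\dots,\tau_{i_w})$. Up to sign and a common nonzero factor, the maximal minors of $B_F=S_F^\perp$ are the complementary minors of $S_F$. So, by \eqref{eq:coeff}, for $|I|=w-2$ the coefficients of $\prod_{i\in I}y_i$ in $\alpha$ and $\beta$ are
\begin{equation}\label{eq:lead}
\kappa_I\la\!\la-1,-2,I\ra\!\ra\la\!\la-3,-4,I\ra\!\ra\quad\text{and}\quad\kappa_I\la\!\la-1,-3,I\ra\!\ra\la\!\la-2,-4,I\ra\!\ra,
\end{equation}
with $\kappa_I\neq0$. The relative sign is that of a fixed permutation of $-1,\dots,-4$, and we have absorbed it into the definition of $\beta$.

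\emph{Step 1: it suffices to prove that $\beta$ is a scalar multiple of $\alpha$.} At a point of weight two, $S$ is a multiple of $\la1,\lambda\ra_{\fq}$ for some $\lambda$ of degree $n$. By \eqref{eq:lead}, $\alpha$ does not vanish there, and $\beta/\alpha$ is a cross-ratio of $\lambda^{q^{-4}},\dots,\lambda^{q^{-1}}$.

Suppose that $\beta/\alpha$ is constant, and let $\mu$ belong to another point of weight two. Some $g\in\mathrm{PGL}(2,F)$ maps $\lambda^{q^i}$ to $\mu^{q^i}$ for $-4\le i\le-1$. It agrees with its Frobenius conjugate at three points, so $g\in\mathrm{PGL}(2,q)$. Hence $\la1,\mu\ra_{\fq}$ is a multiple of $\la1,\lambda\ra_{\fq}$. Thus every point of weight two contains a nonzero vector of $U\cap\lambda^{-1}U$.

Since $\alpha\neq0$, Lemma \ref{lem:zeros} gives $\sum_P\theta_{w(P)-2}\le\theta_{n-4}$. By \eqref{eq:min}, the number of points of weight at least two is
\[\sum_P(\theta_{w(P)-1}-q\theta_{w(P)-2})\geq\theta_{n-2}-q\theta_{n-4}=q^{n-3}+1.\]
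At most $\theta_{n-4}$ of them have weight greater than two. As $q\geq3$, more than $\theta_{n-3}$ have weight exactly two. So $\dim(U\cap\lambda^{-1}U)\geq n-2$, and $U$ is equivalent to type (I) by Lemma \ref{lem:chains}.

If some point has weight at least $n-2$, then after centring there, $\alpha$ and $\beta$ are both multiples of $y_0\cdots y_{n-5}$, and we are done. So assume that all weights are at most $n-3$. Lemma \ref{lem:parity} gives
\begin{equation}\label{eq:many}
\sum_P\varepsilon(w(P))\geq q^{n-5}.
\end{equation}
Thus there is a least weight $w\geq3$, and $n\geq7$.

\emph{Step 2: $w=3$.} Suppose that $w\geq4$, and put $m=n-w-2\geq1$. We have $\varepsilon(w(P))\le\theta_{w-2}\theta_{w(P)-w+1}$ for all $P$, and $\theta_{w-2}\theta_m<q^{n-4}/(q-1)^2\le q^{n-5}$. So \eqref{eq:many} gives $\sum_P\theta_{w(P)-w+1}>\theta_m$. Apply Lemma \ref{lem:zeros}(b) with $J=[m,m+2]$, and with $J=[-3,-1]$ followed by a shift. We obtain $T,T'\subseteq[0,m+2]$, containing $[m,m+2]$ and $[0,2]$ respectively, with $\dim_FC_T\le|T|+2$ and $\dim_FC_{T'}\le|T'|+2$.

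Take coordinates at a vector of weight $w$, so that $\dim B=m+2$. Let $\Gamma$ be the support of the unique dependence among $b_0,\dots,b_{m+2}$. As in Lemma \ref{lem:large}, inequality \eqref{eq:rank} forces $r_S(T)=r_S(T')=3$ and $\Gamma\subseteq T\cap T'$. So the $\bar a_i$ with $i\in\Gamma$ lie in $\Pi_0\cap\Pi_m$, where $\Pi_i=\la\bar a_i,\bar a_{i+1},\bar a_{i+2}\ra_F$. If $\Pi_0=\Pi_m$, then all the $\Pi_i$ coincide since $n$ is prime, contradicting $w\geq4$. Hence $r_S(\Gamma)\le2$.

As $n$ is prime, the $\bar a_i$ for $i\in\mathbb Z/n$ are pairwise independent, and so are the $b_i$. Therefore $3\le|\Gamma|\le m+3\le n-3$, and an element of $S_F$ vanishing at two indices of $\Gamma$ vanishes on $\Gamma$. Since $S_F=B_F^\perp$, the set $\Gamma$ is the support of an element of $S_F$, and so is each translate $\Gamma+d$ in $\mathbb Z/n$. Thus $|\Gamma\cap(\Gamma+d)|$ is either $0$ or at least $|\Gamma|-1$. The sum of these numbers over $d\neq0$ is $|\Gamma|(|\Gamma|-1)$, so $|\Gamma-\Gamma|\le|\Gamma|+1$. This contradicts the Cauchy--Davenport bound $|\Gamma-\Gamma|\geq\min\{n,2|\Gamma|-1\}$.

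\emph{Step 3: an identity.} Write $\alpha=\alpha_0+y_0\alpha_1$ and $\beta=\beta_0+y_0\beta_1$, and let
\[\Delta=\alpha\beta_1-\beta\alpha_1=\alpha_0\beta_1-\beta_0\alpha_1.\]
(This is a version of Kelley's pentad \cite{Kel} for symmetric matrices.) It is a polynomial in $y_1,\dots,y_{n-5}$ of degree at most two in each variable. Substitute $y_i=Y^{q^{i-1}}$. The result has degree at most $2\theta_{n-5}<q^{n-5}$.

After centring at $P=F(1,c)$, each monomial of $\alpha_0$ and $\beta_0$ involves at least $w(P)-2$ variables. So the substituted polynomial vanishes at $Y=c^q$ to order at least $\theta_{w(P)-2}\geq\varepsilon(w(P))$. By \eqref{eq:many} it is zero. Since $q\geq3$, distinct monomials of $\Delta$ give distinct powers of $Y$. Hence $\Delta=0$.

\emph{Step 4: $\alpha$ is irreducible.} Centre at a point of weight three, and let $s_1,s_2,s_3$ be a basis of $S$. By \eqref{eq:lead}, the vanishing of the coefficient of $y_1$ in $\Delta$ says that
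\[\la\!\la-1,-2,i\ra\!\ra\la\!\la-3,-4,i\ra\!\ra\cdot\la\!\la-1,-3,j\ra\!\ra\la\!\la-2,-4,j\ra\!\ra\]
takes the same value for $(i,j)=(0,1)$ and $(i,j)=(1,0)$. This is the classical condition for the six points $(s_1^{q^i}:s_2^{q^i}:s_3^{q^i})$, $-4\le i\le1$, to lie on a conic. So the Moore determinant of the six products $s_is_j$ vanishes, and $(s_1,s_2,s_3)$ is a zero of a nonzero quadratic form over $\fq$.

This form is nonsingular. Otherwise it would split over $\F_{q^2}$, whereas the $s_i$ remain independent over $\F_{q^2}$ because $n$ is odd. Hence $S$ is a multiple of $\la1,\mu,\mu^2\ra_{\fq}$, with $\mu$ of degree $n$. By \eqref{eq:lead} and Vandermonde's determinant, every variable occurs in the linear part of $\alpha$, while the constant term is zero.

The factors of a multilinear polynomial involve disjoint sets of variables. In any factorization of $\alpha$ into two factors, the linear part of $\alpha$ involves only the variables of a factor vanishing at the origin. So the other factor is constant, and $\alpha$ is irreducible.

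Finally, $\alpha\beta_1=\beta\alpha_1$, and $\alpha$ does not divide the nonzero polynomial $\alpha_1$, which is free of $y_0$. So $\alpha$ divides $\beta$. As $\beta$ is multilinear and $\alpha$ involves every variable, the quotient is a scalar. Step 1 completes the proof.
\end{proof}

\begin{corollary}
Let $q\geq3$ and let $n$ be prime. A function $f\colon F\to F$ with $f(0)=0$ determines exactly $q^{n-1}+1$ directions if and only if its graph is an $\fq$-subspace that defines a club or is equivalent to type (I).
\end{corollary}
\begin{proof}
By \cite{BBBSS,Ball}, if $f$ determines $N$ directions with $1<N<(q^n+3)/2$, then $q^n/s+1\le N\le(q^n-1)/(s-1)$ for the order $s$ of some subfield, not necessarily containing $\fq$, and $f$ is $\F_s$-linear if $s>2$. For $N=q^{n-1}+1$ this forces $s=q$. Now apply Theorem \ref{th:prime}.
\end{proof}

\section{Constructions}\label{sec:constr}

We give two self-dual constructions. The first shows that the assumption on $q$ in Theorem \ref{th:prime} cannot be removed. It uses one of Atiyah's bundles \cite{At}.

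\begin{theorem}
There is an $\F_2$-linear set of rank $7$ and minimum size $65$ in $\PG(1,2^7)$ in which no point has weight greater than $3$. In particular, it is neither a club nor of type (I).
\end{theorem}
\begin{proof}
The elliptic curve $E\colon y^2+y=x^3+x$ has five $\F_2$-rational points; let $O$ be one of them. By the Hasse bound, $E$ has a closed point $D$ of degree $7$. By Riemann--Roch, $D\sim6O+A$ for some rational point $A$. Since $H^1(\mathcal O(-A))\neq0$, there is a nonsplit extension over $\F_2$
\[0\to\mathcal O(3O)\to\mathcal E\to\mathcal O(3O+A)\to0 .\]
We have $\det\mathcal E\cong\mathcal O(D)$ and $h^0(\mathcal E)=7$. A line subbundle of degree at least $4$ would split the extension, so there is none. In particular no nonzero section vanishes at $D$. Evaluation at $D$ therefore identifies $H^0(\mathcal E)$ with a $7$-dimensional subspace $U$ of the fibre $\F_{2^7}^2$.

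The space $H^0(\mathcal O(D))$ has dimension $7$, and its sections vanishing at $D$ form a subspace of dimension one. So $\dim H(U)\le6$, and $U$ is self-dual.

There are five line bundles $\mathcal L$ of degree $3$ over $\F_2$. Each satisfies $\chi(\mathcal E\otimes\mathcal L^{-1})=1$, so it embeds in $\mathcal E$, necessarily as a subbundle. Its fibre at $D$ is a point of weight at least $h^0(\mathcal L)=3$. The weight is exactly $3$. Indeed, suppose that $v\notin H^0(\mathcal L)$ takes its value at $D$ in this fibre. Then $u\mapsto u\wedge v$ embeds $H^0(\mathcal L)$ in the one-dimensional space above, which is absurd. The five points are distinct, because for $\mathcal L\not\cong\mathcal L'$ the nonzero map $\mathcal L\otimes\mathcal L'\to\det\mathcal E$ vanishes only on a divisor of degree one.

Lemma \ref{lem:parity} now gives $|L_U|\le1+4(21-5)=65$. Some point has weight one, since otherwise Lemma \ref{lem:noone} would give a nonzero $\F_{2^7}$-subspace of $H(U)$. So $|L_U|\geq65$ by \cite{DV}. Equality holds, and hence no further point has weight at least $3$. Clubs and sets of type (I) of rank $7$ have a point of weight at least $4$.
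\end{proof}

\begin{theorem}
For every $q$ and every even $n\geq6$, there is a self-dual subspace of $F^2$ of dimension $n$ and minimum size that is not equivalent to type (I), (II) or (III).
\end{theorem}
\begin{proof}
Let $F=\F_{q^2}(v)$ and $B=\F_{q^2}\oplus\fq v$. Let $\varphi$ be a symmetric $\fq$-bilinear form on $B$ with $\varphi(x,x')=x^qx'+xx'^q$ for $x,x'\in\F_{q^2}$. Put
\[U=\{(x,y)\in B\times F\colon\Tr_{q^n/q}(yx')=\varphi(x,x')\text{ for all }x'\in B\}.\]
Then $U$ is self-dual of dimension $n$, and $F(0,1)$ has weight $n-3$. The weight of $F(1,c)$ is the corank of the form $\varphi(x,x')-\Tr_{q^n/q}(cxx')$ on $B$. Write its matrix as
\[\begin{pmatrix}M&b\\ b^{\mathsf T}&d\end{pmatrix},\]
where $M$ is the $2\times2$ block belonging to $\F_{q^2}$. This block represents $\Tr_{q^2/q}((x^q-c_0x)x')$ with $c_0=\Tr_{q^n/q^2}(c)$, so it is never zero.

As $1,v,v^2$ are independent over $\F_{q^2}$, the triple $(c_0,b,d)$ takes every value in $\F_{q^2}\times\fq^2\times\fq$ equally often. If $M$ is invertible, the matrix is singular for exactly one $d$. If $M$ has rank one, it is singular exactly when $b$ is orthogonal to $\ker M$. In both cases a proportion $1/q$ of the matrices is singular. Hence $|L_U|=q^{n-1}+1$.

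All points other than $F(0,1)$ have weight at most two. So there are no complementary weights, and $U$ is not of type (I). Type (III) would require $t\mid n$ and $t\mid n-1$. In type (II) there is a vector $u$ of weight at least $n-[K:\fq]\geq3$ such that $\det(u,U)$ lies in a multiple of the proper subfield $K$. Here $u\in F(0,1)$, so $\det(u,U)$ is a multiple of $B$. But $B$ contains $1$ and generates $F$, a contradiction.
\end{proof}

By Theorem \ref{th:structure}, a complete list of minimum size linear sets now depends only on the self-adjoint maps of $\F_{q^k}$ that determine $q^{k-1}+1$ directions, for $k$ composite or $q=2$. We do not know whether $7$ is the only exceptional prime for $q=2$.

\end{document}
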